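# Isoperimetric sets for nonlocal perimeters with arbitrary kernels

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cesaroni and Novaga proved that the nonlocal isoperimetric problem has a solution when the kernel is integrable and has a strict maximum at the origin. They left open the case of kernels satisfying only $\min(1,|x|)K\in L^1$. We prove that every such non-integrable kernel has isoperimetric sets of every volume, and that all of them are bounded. Existence extends to a large class of singular measures. For integrable kernels that are merely positive at the origin, we prove existence outside a set of volumes of explicitly bounded measure. We also exhibit an integrable kernel with no isoperimetric set of any volume. The main tool is that the isoperimetric profile is always concave.

## 1. Introduction

An *admissible measure* is a nonzero even Borel measure $\nu\ge0$ on $\mathbb R^N\setminus\{0\}$ with
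$$M_\nu:=\int\min(1,|h|)\,d\nu(h)<\infty .$$
If $\nu=K(h)\,dh$, we call $K$ a *kernel*. The perimeter and the isoperimetric profile are
$$P(E)=\int\big|\{x\in E:\ x+h\notin E\}\big|\,d\nu(h),\qquad I(m)=\inf_{|E|=m}P(E).$$
For a kernel, $P(E)=\int_E\int_{E^c}K(x-y)\,dx\,dy$. Sets are considered up to null sets, and $B_r$ is the ball of radius $r$ centred at $0$.

A set attaining $I(m)$ is *isoperimetric*. The problem is *well posed at $m$* if every minimizing sequence has a subsequence that converges in $L^1$, after translations, to an isoperimetric set.

### Previously known results

Cesaroni and Novaga [CN, Proposition 3.1] showed that $I(m)\ge g(m)$, where $g(m)$ is the perimeter of a ball of volume $m$ for the symmetric decreasing rearrangement $K^*$. In particular, balls are isoperimetric if $K=K^*$. Their Corollary 3.4 treats sets of infinite measure, assuming $K\ge\mu\chi_{B_r}$ for some $\mu,r>0$.

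For $K\in L^1$ they proved that a relaxed problem, posed on densities $0\le f\le1$, has a solution [CN, Theorem 5.6]. They obtained a bounded isoperimetric set [CN, Theorem 5.7] provided that, for a.e. $x$ and all sufficiently small $\varepsilon$,
$$\int |B_\varepsilon\cap (B_\varepsilon+z)|\,\big(K(z)-K(x+z)\big)\,dz>0. \tag{pos}$$
They posed existence for general kernels as an open problem, and proposed the case of measures as a second problem.

For non-integrable kernels, local compactness was later proved by Jarohs and Weth [JW] and by Bessas and Stefani [BS]. Minimizers for the kernels $\|x\|^{-N-s}$, with $\|\cdot\|$ a norm, are studied in [Lu, Kr]. Candau-Tilh [CT] obtains generalized minimizers, whose components may be infinitely far apart, under structural assumptions on the perimeter. Bessas and Brusca [BB, §6.2] review the existence problem and give kernels for which balls are not minimizers. Perimeters defined by measures are studied in [CG]. For radial attractive–repulsive energies, the question whether relaxed minimizers are sets is studied in [BCT, FL, CPT].

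To my knowledge, the existence problem of [CN] has remained open.

### New results

**Theorem A.** *Let $K\notin L^1(\mathbb R^N)$ be any kernel. Then the problem is well posed at every $m>0$, and every isoperimetric set is bounded.*

No monotonicity, homogeneity, continuity or pointwise bound is assumed. Theorem A follows from a result on measures. Put
$$\kappa=\nu(\mathbb R^N\setminus\{0\})\in(0,\infty],\qquad \psi(\xi)=\int\big(1-\cos(2\pi\xi\cdot h)\big)\,d\nu(h).$$
Let $\mathcal A_m$ be the class of measurable $f:\mathbb R^N\to[0,1]$ with $\int f=m$, and set
$$P(f)=\iint f(x)\big(1-f(x+h)\big)\,dx\,d\nu(h).$$
We call $\nu$ *homogeneous* if, for some $s\in(0,1)$, $\nu(\lambda A)=\lambda^{-s}\nu(A)$ for all Borel sets $A$ and all $\lambda>0$.

**Theorem B.** *Let $\nu$ be an admissible measure.*

*(a) $I$ is concave, nondecreasing and continuous on $[0,\infty)$.*

*(b) If $\psi(\xi)\to\infty$ as $|\xi|\to\infty$, the problem is well posed at every $m>0$. If $\nu$ is finite and $\hat\nu$ vanishes at infinity, then $P$ attains its minimum on $\mathcal A_m$, and this minimum is $I(m)$.*

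*(c) Every isoperimetric set of volume $m$ is bounded in each of the following cases:*

- *the absolutely continuous part of $\nu$ has mass greater than $I(m)/m$;*
- *$\psi(\xi)\ge\gamma(\log|\xi|)^p$ for large $|\xi|$, with $\gamma>0$ and $p>1$.*

*(d) Suppose $\nu\ge k(|h|)\,dh$, where $k\geq 0$ is nonincreasing and $\int_{B_1}k(|h|)\,dh=\infty$. Then, for a.e. $m$, all isoperimetric sets of volume $m$ have finite classical perimeter. If $\nu$ is also homogeneous, this holds for every $m$.*

*(e) If $\liminf_{|\xi|\to\infty}\int\operatorname{dist}(\xi\cdot h,\mathbb Z)\,d\nu(h)=0$, then $I\equiv0$ and there is no isoperimetric set of positive volume.*

**Proof of Theorem A from Theorem B.** By the Riemann–Lebesgue lemma, $\liminf_{|\xi|\to\infty}\psi(\xi)\ge\int_{|h|>\delta}K$ for every $\delta>0$. Hence $\psi\to\infty$. Apply (b) and the first case of (c). ∎

Here are some consequences for singular measures.

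- A homogeneous $\nu$ has isoperimetric sets of positive volume if and only if it is not supported in a hyperplane, and they are then bounded. Indeed, if the support spans $\mathbb R^N$, then $\psi$ is continuous, $s$-homogeneous and positive away from $0$. Otherwise (e) applies.
- For $N\ge2$, part (b) covers every rotation-invariant admissible measure, because the Fourier transform of the surface measure of a sphere vanishes at infinity.
- Infinite mass is not sufficient for measures. On $\mathbb R$, the measure $\sum_{n\ge1}(\delta_{1/n!}+\delta_{-1/n!})$ satisfies (e), as one sees by taking $\xi=n!$.

Part (d) applies to $\|x\|^{-N-s}$ for every norm, including crystalline ones. By comparison, the local $BV$ estimates of [CSV] assume bounds on derivatives of the kernel.

For an integrable kernel, define its value at the origin by
$$K_0=\limsup_{\varepsilon\to0}\frac1{|B_\varepsilon|^2}\int_{B_\varepsilon}\int_{B_\varepsilon}K(x-y)\,dx\,dy\in[0,\infty].$$

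**Theorem C.** *Let $K\in L^1(\mathbb R^N)$ be a kernel. All isoperimetric sets are bounded, and the following hold.*

*(a) If $K\le K_0$ a.e., there is an isoperimetric set of every volume.*

*(b) If $K_0>0$, the set $X$ of volumes at which the problem is not well posed has outer measure at most $\|K\|_1/(2K_0)$. If $K_0=\infty$, it is empty.*

*(c) If $K_0>0$, $N\ge2$ and $K\in BV(\mathbb R^N)$, the problem is well posed whenever*
$$N|B_1|^{1/N}m^{1-1/N}>8\,|DK|(\mathbb R^N)/K_0 .$$

*(d) For $N=1$ and $K(x)=|x|e^{-|x|}$, there is no isoperimetric set of any positive volume.*

By Lebesgue differentiation, (pos) implies $K\le K_0$ a.e. So (a) contains [CN, Theorem 5.7], and it also covers kernels with a flat maximum, for which (pos) fails. Parts (b) and (c) require no maximum at the origin.

Part (d) shows that existence can fail completely when $K_0=0$. The constant in (b) is sharp for $N=1$. Indeed, for $K=\chi_{[-1,1]}$ the bound equals $1$. Every subset of $[0,1]$ is then isoperimetric, so oscillating sequences give $X\supset(0,1)$.

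Finally, we remove the lower bound on $K$ from the isoperimetric inequality of [CN] and determine when that inequality is optimal for non-integrable kernels.

**Corollary D.** *Let $N\ge2$ and let $K$ be any kernel. If $P(E)<\infty$, then $m=\min(|E|,|E^c|)$ is finite and $P(E)\ge I(m)\ge g(m)$. If $K\notin L^1$, then $I\equiv g$ if and only if $K=K^*\circ T$ a.e. for some $T\in SL_N(\mathbb R)$.*

For singular measures, Theorem B is not a complete classification. There is a gap between (b) and (e), and I do not prove boundedness under the sole assumption $\psi\to\infty$.

**Method.** For a rough kernel one cannot adjust volumes by dilations or diffeomorphisms. Concavity of $I$ replaces both. It is proved by taking the union and the intersection of a set with a translate. This idea is in the spirit of Ruzsa's concavity theorem for product sets [Ru], and a related comparison is used in [CSV]. The existence proof follows the scheme of Lions [Li], and the half-space comparison in Section 4 is related to the calibrations of [Ca, Pa].

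## 2. Concavity of the profile

We identify sets with their indicator functions and write
$$L(f_1,f_2)=\iint f_1(x)f_2(x+h)\,dx\,d\nu(h),\qquad Q(f)=L(f,f).$$
The form $L$ is symmetric. For $f\in\mathcal A_m$ we have $P(f)=\int q_f\,d\nu$, where
$$q_f(h)=\int f(x)\big(1-f(x+h)\big)\,dx=\tfrac12\|f(\cdot+h)-f\|_2^2+\int f(1-f).$$
The function $q_f$ is even and continuous, and tends to $m$ at infinity. By Plancherel's theorem, with the convention $\infty\cdot0=0$,
$$P(f)=\int\psi|\hat f|^2+\kappa\int f(1-f). \tag{1}$$
If $\kappa<\infty$, then also $\psi=\kappa-\hat\nu$, $P(f)=\kappa m-Q(f)$ and $Q(f)=\int\hat\nu|\hat f|^2$.

Since $q_{B_r}(h)\le|B_r|\min(1,N|h|/r)$, we have $P(B_r)<\infty$. Dominated convergence gives
$$\lim_{r\to0}P(B_r)=0,\qquad \lim_{r\to\infty}P(B_r)/|B_r|=0. \tag{2}$$

**Proof of Theorem B(a).** We use the identity
$$P(E\cup F)+P(E\cap F)+2L(E\setminus F,F\setminus E)=P(E)+P(F), \tag{3}$$
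which is checked on each pair of points $\{x,x+h\}$.

Let $|E|=m$ and put $E_h=E+h$. If $t=q_E(h)$, then $|E\cup E_h|=m+t$ and $|E\cap E_h|=m-t$. Thus
$$I(m+t)+I(m-t)+2L(E\setminus E_h,E_h\setminus E)\le2P(E). \tag{4}$$
As $h$ varies, $q_E(h)$ takes every value in $[0,m)$. Fix such a value $t$, drop the last term on the left, and take the infimum over $E$. This gives
$$I(m+t)+I(m-t)\le2I(m).$$

A finite midpoint-concave function that is bounded below is concave. So $I$ is concave and continuous on $(0,\infty)$. Being nonnegative, it is nondecreasing. Finally, (2) gives $I(0+)=0=I(0)$. ∎

In particular, writing $\Lambda=I(m)/m$,
$$I(v)\ge\Lambda v\qquad(0\le v\le m). \tag{5}$$

## 3. Existence

The two hypotheses in Theorem B(b) can be written together as
$$\lim_{|\xi|\to\infty}\psi(\xi)=\kappa. \tag{R}$$
Every kernel satisfies (R). The next proposition implies Theorem B(b).

**Proposition 1.** *Assume (R) and let $m>0$.*

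*(i) $P\ge I(m)$ on $\mathcal A_m$, and $I(m)<\kappa m$.*

*(ii) Let $|E_n|=m$ and $P(E_n)\to I(m)$. After translations and passage to a subsequence, $\chi_{E_n}$ converges weakly in $L^2$ to some $f\in\mathcal A_m$ with $P(f)=I(m)$.*

*(iii) If this $f$ is an indicator function, the convergence holds in $L^1$. This is always the case when $\kappa=\infty$.*

**Proof.** *Step 1: proof of (i).* If $\kappa=\infty$, then by (1) only indicator functions have finite energy, and (i) is clear.

Let $\kappa<\infty$. Suppose that $u_n,u$ are uniformly bounded in $L^1\cap L^2$ and that $\hat u_n\to\hat u$ pointwise. Then
$$\nu*u_n\to\nu*u\ \text{ in }L^2,\qquad Q(u_n)\to Q(u). \tag{6}$$
This follows from dominated convergence on bounded sets of frequencies and from the decay of $\hat\nu$.

Given $f\in\mathcal A_m$, choose sets $F_n$ with $|F_n\cap C|=\int_Cf$ for every cube $C$ of the grid of mesh $1/n$. Then $|F_n|=m$ and $\hat\chi_{F_n}\to\hat f$ pointwise. By (6), $P(f)=\lim P(F_n)\ge I(m)$.

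For large $r$, the function $f=m\chi_{B_r}/|B_r|$ lies in $\mathcal A_m$ and has $Q(f)>0$. Hence $I(m)<\kappa m$.

*Step 2: strict subadditivity.* Let $0<a<\kappa$, and choose $R$ with $\psi\ge a$ outside $B_R$. For $f\in\mathcal A_v$, formula (1) and the bound $|\hat f|\le v$ give
$$P(f)\ge av-a\int_{B_R}|\hat f|^2\ge av\,(1-|B_R|v). \tag{7}$$
Therefore $\liminf_{v\to0}I(v)/v\ge\kappa>\Lambda$.

If equality held in (5) for some $v\in(0,m)$, concavity would force $I$ to be linear on $[0,m]$, contradicting this. So (5) is strict on $(0,m)$, and
$$I(v)+I(m-v)>I(m)\qquad(0<v<m). \tag{8}$$

*Step 3: a nonzero limit.* Put $f_n=\chi_{E_n}$. Fix $a\in(\Lambda,\kappa)$ and $R$ as above. Let $\varphi$ be a positive multiple of a centred Gaussian with $\hat\varphi\ge\chi_{B_R}$. Then
$$\int_{B_R}|\hat f_n|^2\le\int f_n\,(\varphi*f_n)\le m\sup(\varphi*f_n).$$
By (7), $\liminf_n\sup(\varphi*f_n)\ge1-\Lambda/a>0$. Translate $E_n$ so that $\liminf_n\int\varphi f_n>0$. Along a subsequence, $f_n\rightharpoonup f$ in $L^2$, where $0\le f\le1$ and $v:=\int f\in(0,m]$.

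*Step 4: splitting of the energy.* We claim that
$$I(m)\ge P(f)+I(m-v). \tag{9}$$

Suppose first that $\kappa=\infty$. For all large $\rho$,
$$\|f_n(\cdot+h)-f_n\|_2^2\le(2\pi\rho|h|)^2m+\frac{4P(E_n)}{\inf_{|\xi|\ge\rho}\psi(\xi)}.$$
By the Kolmogorov–Riesz theorem, $f_n\to f$ in $L^2_{\rm loc}$. Hence $f=\chi_E$ for some set $E$, and
$$|E_n\triangle E|=m+v-2|E_n\cap E|\to m-v.$$

Let
$$\mathcal E(u)=\int\psi|\hat u|^2=\tfrac12\int\|u(\cdot+h)-u\|_2^2\,d\nu(h).$$
The functions $\sqrt\psi\,\hat f_n$ are bounded in $L^2$. Since $\psi$ is continuous, they converge weakly to $\sqrt\psi\,\hat f$. Thus
$$P(E_n)=P(E)+\mathcal E(f_n-f)+o(1).$$
Moreover,
$$\mathcal E(f_n-f)\ge\mathcal E(|f_n-f|)=P(E_n\triangle E)\ge I(|E_n\triangle E|).$$
Continuity of $I$ gives (9).

Now suppose that $\kappa<\infty$. Fix $r$, write $f_n'=f_n\chi_{B_r}$ and $f_n''=f_n-f_n'$, and split $f$ in the same way. Then
$$P(f_n)=\kappa\int f_n'-Q(f_n')-2L(f_n',f_n'')+P(f_n'').$$
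By (6), applied to $f_n'$,
$$Q(f_n')+2L(f_n',f_n'')\to Q(f')+2L(f',f'')\le Q(f).$$
Hence $I(m)\ge\kappa\int f'-Q(f)+I(m-\int f')$. Letting $r\to\infty$ gives (9).

*Step 5: conclusion.* By (i), $P(f)\ge I(v)$. So (8) and (9) force $v=m$ and $P(f)=I(m)$. If $f=\chi_E$, then $|E_n\triangle E|=2m-2|E_n\cap E|\to0$. ∎

Under (R), we call $f\in\mathcal A_m$ a *minimizing density* if $P(f)=I(m)$.

## 4. The remaining parts of Theorem B

**Proof of Theorem B(c).** Let $f=\chi_E$ be isoperimetric of volume $m$. Fix a unit vector $e$, and put
$$H_r=\{x:x\cdot e\le r\},\qquad u(r)=\int_{H_r^c}f.$$
It suffices to show, for each $e$, that $u(r)=0$ for large $r$. By (5),
$$P(f)-P(f\chi_{H_r})\le I(m)-I(m-u(r))\le\Lambda u(r). \tag{10}$$

For each $h$, choose $\tilde h\in\{h,-h\}$ with $\tilde h\cdot e\le0$. Then $H_r+\tilde h\subset H_r$. Since $q_f$ and $q_{f\chi_{H_r}}$ are even,
$$q_f(h)-q_{f\chi_{H_r}}(h)=\int_{H_r^c}f(x)\big(1-f(x+\tilde h)\big)\,dx\ge0. \tag{11}$$

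*First case.* Choose an even function $J\in L^1\cap L^2$ with $0\le J\,dh\le\nu$ and $\|J\|_1>\Lambda$. Because (11) is nonnegative, its integral against $\nu$ is at least its integral against $J\,dh$. Using $f(x+\tilde h)\le f(x+h)+f(x-h)$, we obtain
$$\Lambda u(r)\ge\int_{H_r^c}f\,\big(\|J\|_1-2J*f\big).$$
The convolution $J*f$ of two $L^2$ functions vanishes at infinity. Since $\|J\|_1>\Lambda$, it follows that $u(r)=0$ for large $r$.

*Second case.* Apply (7) with $|B_R|v=1/2$ and $a=\gamma(\log R)^p$. This gives $\gamma'>0$ such that
$$I(v)\ge\gamma'v\,(\log(1/v))^p\qquad\text{for small }v. \tag{12}$$
Let $A_r=E\setminus H_r$. By (3) and (10),
$$I(u(r))\le P(A_r)\le\Lambda u(r)+2L(A_r,H_r).$$
For large $r$, (12) gives $\Lambda u(r)\le I(u(r))/2$, and so $I(u(r))\le4L(A_r,H_r)$.

Let $0<\delta\le1$. For fixed $x$ and $h$, the set of $\rho\in(r,r+\delta)$ with $(x+h)\cdot e\le\rho<x\cdot e$ has length at most $\min(1,|h|)$. Integrating the last inequality over $(r,r+\delta)$ therefore yields
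$$\delta\,I(u(r+\delta))\le4M_\nu u(r).$$

Put $\delta_j=5M_\nu2^{-j}/I(2^{-j-1})$. By (12), $\delta_j=O(j^{-p})$. For large $j$ and $r$, the bound $u(r)\le2^{-j}$ now implies $u(r+\delta_j)\le2^{-j-1}$. Since $\sum\delta_j<\infty$, the function $u$ vanishes at a finite $r$. ∎

**Remark 2.** Under (R), inequality (10) holds for every minimizing density, by Proposition 1(i). The argument for the first case then applies unchanged. For $K\in L^1$ we have $\Lambda<\kappa=\|K\|_1$, so all minimizing densities have bounded support. This recovers [CN, Proposition 5.4].

**Proof of Theorem B(d).** Since $I$ is concave, for a.e. $m$ there is a constant $C$ such that
$$2I(m)-I(m+t)-I(m-t)\le Ct^2\qquad\text{for small }t>0. \tag{13}$$
If $\nu$ is homogeneous, then $I(m)=I(1)m^{1-s/N}$, and (13) holds for every $m$.

Fix $m$ satisfying (13) and an isoperimetric set $E$ of volume $m$. It is bounded by (c). Suppose its classical perimeter is infinite. By the difference quotient characterization of $BV$, there are $h_n\to0$ such that $t_n=q_E(h_n)$ satisfies $t_n/|h_n|\to\infty$. Note that $t_n\to0$.

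The probability measures
$$\sigma_n=t_n^{-1}\chi_{E\setminus E_{h_n}}dx,\qquad \sigma_n'=t_n^{-1}\chi_{E_{h_n}\setminus E}\,dx$$
are supported in a fixed ball. For every Lipschitz function $\phi$,
$$\Big|\int\phi\,d(\sigma_n-\sigma_n')\Big|\le m\operatorname{Lip}(\phi)\,|h_n|/t_n\to0.$$
So, along a subsequence, they converge weakly to the same probability measure $\sigma$.

We may take $k$ right-continuous with $k(0)=\infty$, so that $k(|x-y|)$ is lower semicontinuous. By (4) and (13),
$$\iint k(|x-y|)\,d\sigma\,d\sigma\le\liminf_n t_n^{-2}L(E\setminus E_{h_n},E_{h_n}\setminus E)\le C/2.$$

On the other hand, for $r\le1$ the support of $\sigma$ is covered by $O(r^{-N})$ disjoint cubes of diameter less than $r$. By Cauchy–Schwarz, $(\sigma\otimes\sigma)\{|x-y|<r\}\ge\gamma|B_r|$, with $\gamma>0$ independent of $r$. The layer-cake formula gives
$$\iint k(|x-y|)\,d\sigma\,d\sigma\ge\gamma\int_{B_1}k(|h|)\,dh=\infty,$$
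a contradiction. ∎

**Proof of Theorem B(e).** Fix $m>0$ and a ball $B$ with $|B|>2m$. Put $\varepsilon=2m/|B|$ and
$$E_{\xi,\theta}=\{x\in B:\ \xi\cdot x+\theta\in[0,\varepsilon]+\mathbb Z\}.$$
Slicing by lines parallel to $\xi$ shows that $|E_{\xi,\theta}|\to2m$ as $|\xi|\to\infty$, uniformly in $\theta$.

If $x\in E_{\xi,\theta}$ and $x+h\notin E_{\xi,\theta}$, then $x+h$ either leaves $B$ or violates the periodic condition. Averaging over $\theta$ and using the monotonicity of $I$, we get for large $|\xi|$
$$I(m)\le\int_0^1P(E_{\xi,\theta})\,d\theta\le\varepsilon P(B)+|B|\int\operatorname{dist}(\xi\cdot h,\mathbb Z)\,d\nu(h).$$
Hence $I(m)\le2mP(B)/|B|$, and (2) gives $I(m)=0$.

A set $E$ of finite positive measure is not invariant under any nonzero translation. So $q_E(h)>0$ for $h\ne0$, and $P(E)>0$. ∎

## 5. Integrable kernels: proof of Theorem C

Boundedness was shown in Remark 2. Let $f\in\mathcal A_m$ be a minimizing density. Its potential $V=K*f$ is continuous and integrable. Whenever $f+\zeta\in\mathcal A_m$,
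$$0\le P(f+\zeta)-P(f)=-2\int V\zeta-Q(\zeta).$$
Replacing $\zeta$ by $\tau\zeta$ and letting $\tau\downarrow0$ gives $\int V\zeta\le0$. Thus no mass can be moved from lower to higher values of $V$. As in [CN, Lemma 5.3], there is therefore a constant $c$ with
$$V\ge c\ \text{ a.e. on }\{f>0\},\qquad V\le c\ \text{ a.e. on }\{f<1\}. \tag{14}$$
Since $\int\zeta=0$, we also have
$$Q(\zeta)\le2\int(c-V)\zeta\qquad\text{whenever }f+\zeta\in\mathcal A_m. \tag{15}$$

**Lemma 3.** *Let $\delta>0$, and suppose $D=\{\delta\le f\le1-\delta\}$ has positive measure. Then $Q(D)\ge K_0|D|^2$. In particular, $K_0<\infty$.*

**Proof.** We may assume $K_0>0$. Fix $0<b<K_0$, and call a set $G$ *good* if $Q(G)>b|G|^2$.

Every $G\subset D$ of positive measure contains a good set. To see this, put $G_z=G\cap(B_\varepsilon+z)$. By Fubini's theorem and continuity of translations, as $\varepsilon\to0$,
$$\int Q(G_z)\,dz=\int K(h)\,|B_\varepsilon\cap(B_\varepsilon+h)|\,|G\cap(G+h)|\,dh\ge(1-o(1))\,|G|\,Q(B_\varepsilon).$$
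Also $\int|G_z|^2dz\le|G||B_\varepsilon|^2$. By the definition of $K_0$, the set $G_z$ is good for some $\varepsilon$ and $z$.

Consequently a maximal disjoint family of good subsets $G_i$ of $D$, which is necessarily countable, covers $D$ up to a null set. Let $\eta_i=\chi_{G_i}/|G_i|$. A small multiple of $\eta_i-\eta_j$ is allowed in (15), and $V=c$ a.e. on $D$. Hence $Q(\eta_i-\eta_j)\le0$, that is,
$$2L(\eta_i,\eta_j)\ge Q(\eta_i)+Q(\eta_j)>2b.$$
Multiply by $|G_i||G_j|$ and sum over all $i,j$ to get $Q(D)\ge b|D|^2$. Now let $b\uparrow K_0$. ∎

**Proof of (a).** Take a minimizing density $f$, and suppose that the bounded set $\Omega=\{0<f<1\}$ has positive measure. Lemma 3, applied for all small $\delta$, and the bound $K\le K_0$ show that $K(x-y)=K_0<\infty$ a.e. on $\Omega\times\Omega$.

Choose $G\subset\Omega$ with $|G|=\int_\Omega f$, and put $\zeta=\chi_G-f\chi_\Omega$. Then
$$\int V\zeta=c\int\zeta=0,\qquad Q(\zeta)=K_0\Big(\int\zeta\Big)^2=0.$$
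So $f+\zeta$ is an indicator function with $P(f+\zeta)=I(m)$. ∎

**Proof of (b).** Let $m\in X$. By Proposition 1, some minimizing density $f$ is not an indicator function. Choose $D$ as in Lemma 3, and put $\eta=\chi_D/|D|$. Then $K_0\le Q(\eta)<\infty$, which settles the case $K_0=\infty$.

For small $|t|$ we have $f+t\eta\in\mathcal A_{m+t}$. Thus
$$I(m+t)\le P(f+t\eta)\le I(m)+(\kappa-2c)t-K_0t^2. \tag{16}$$
The concave function $I$ has a second-order expansion outside a null set. At every point $m$ of $X$ outside that set, (16) gives $-I''(m)\ge2K_0$.

Since $I'$ is nonincreasing with values in $[0,\kappa]$, we have $\int_0^\infty(-I'')\le\kappa=\|K\|_1$. Chebyshev's inequality gives the stated bound. ∎

**Proof of (c).** Let $m\in X$, with $f$ and $\eta$ as in the proof of (b). Comparing (16) for $t<0$ with (5) gives $\kappa-2c\le\Lambda<\kappa$. Hence $c>0$.

Put $\ell=|DK|(\mathbb R^N)$ and $W=K*\eta$. Both $V$ and $W$ are Lipschitz and integrable, with $\|\nabla V\|_\infty\le\ell$ and $\|\nabla W\|_1\le\ell$. For $0<\varepsilon<c$, let
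$$Z=\{c-\varepsilon<V<c\}\cap\{W<K_0/4\},\qquad t=|Z|.$$
Then $t\to0$ as $\varepsilon\to0$, and $f=0$ a.e. on $Z$ by (14). For small $\varepsilon$ we may therefore use $\zeta=\chi_Z-t\eta$ in (15):
$$2\varepsilon t\ge Q(\zeta)\ge t^2Q(\eta)-2t\int_ZW\ge\tfrac12K_0t^2.$$
So $|Z|\le4\varepsilon/K_0$.

Consider the nonnegative integrable Lipschitz function
$$U=\min\Big\{1,\ \max\Big\{\frac{(V-c+\varepsilon)_+}{\varepsilon},\ \frac{4W}{K_0}\Big\}\Big\}.$$
It equals $1$ on $\{V\ge c\}$, a set of measure at least $m$. It also equals $1$ on $\{W\ge K_0/4\}$, so a.e.
$$|\nabla U|\le\frac\ell\varepsilon\chi_Z+\frac4{K_0}|\nabla W|.$$
The sharp $L^1$ Sobolev inequality gives
$$N|B_1|^{1/N}m^{1-1/N}\le\int|\nabla U|\le 8\ell/K_0. \qquad∎$$

**Proof of (d).** Let $K(x)=|x|e^{-|x|}$, and suppose $E\subset\mathbb R$ is isoperimetric with $|E|=m>0$. Then $\chi_E$ is a minimizing density. Let $S$ be the support of $\chi_E\,dx$, which is compact. By (14) and continuity, $V\ge c$ on $S$ and $V\le c$ off $S$.

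*Step 1: $S$ is an interval.* Suppose $(\alpha,\beta)$ is a bounded component of $\mathbb R\setminus S$. Let $E_-$ and $E_+$ be the parts of $E$ to its left and right. Set
$$\lambda_-=\int_{E_-}e^y\,dy,\quad p=\frac1{\lambda_-}\int_{E_-}ye^y\,dy,\quad \lambda_+=\int_{E_+}e^{-y}\,dy,\quad q=\frac1{\lambda_+}\int_{E_+}ye^{-y}\,dy.$$
Then $p\le\alpha<\beta\le q$. Translating $E_+$ by a small $\tau$ of either sign preserves the volume, and
$$L(E_-,E_++\tau)=\lambda_-\lambda_+(q-p+\tau)e^{-\tau}.$$
By minimality of $E$, this has a local maximum at $\tau=0$. Hence $q-p=1$.

On $(\alpha,\beta)$ we have $V(x)=\lambda_-(x-p)e^{-x}+\lambda_+(q-x)e^x$, and so
$$V''(x)=\lambda_-(x-p-2)e^{-x}+\lambda_+(q-x-2)e^x<0.$$
Since $V(\alpha),V(\beta)\ge c$, this gives $V>c$ on $(\alpha,\beta)$, a contradiction. Thus $S=[a,b]$ for some $a<b$.

*Step 2: $E=[a,b]$.* In the sense of distributions, $K''=2\delta_0+(|x|-2)e^{-|x|}$. Hence $V\in C^{1,1}$ and $V''=2\chi_E+w$ with $w$ continuous.

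Suppose $Y=(a,b)\setminus E$ has positive measure. Almost everywhere on $Y$ we have $V=c$, hence $V'=V''=0$, hence $w=0$. Choose a density point of $Y$ in $(a,b)$ at which $w=0$. On a small interval around it, $|w|<1$, so $V''\ge\chi_E$ a.e. there. This interval contains two distinct zeros of $V'$. Therefore $E$ has measure zero between them, contradicting $S=[a,b]$.

*Step 3.* Now $V(x)=\int_{x-b}^{x-a}K$, so $V'(b)=K(m)-K(0)>0$. Since $V(b)\ge c$, we get $V>c$ just to the right of $b$. This contradicts (14). ∎

## 6. Proof of Corollary D

Let $P(E)<\infty$, and put $d(h)=|E\triangle(E+h)|$. Then $d$ is even and subadditive, and $\int K(h)d(h)\,dh=2P(E)<\infty$. So $d$ is bounded on a set of positive measure. By Steinhaus's theorem it is bounded near $0$, and hence on every ball.

For $z\in\mathbb Z^N$, let $a_z=|E\cap(z+[0,1)^N)|$. Then
$$\sum_{|z-w|\le1}a_z(1-a_w)\le\int_{|h|\le1+\sqrt N}d(h)\,dh<\infty.$$
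Each lattice edge leaving the set $\{z:a_z>1/2\}$ contributes at least $1/4$, so there are finitely many such edges. Since $N\ge2$, this set is finite or has finite complement. The terms with $z=w$ then show that $\sum a_z<\infty$ or $\sum(1-a_z)<\infty$. Thus $m<\infty$, and $P(E)=P(E^c)\ge I(m)$. (This fails for $N=1$: a half-line has finite $P$ whenever $\int|h|K<\infty$.)

The level sets $S_\tau=\{K>\tau\}$, $\tau>0$, have finite measure. For $|F|=m$,
$$P(F)=\int_0^\infty\Big(m|S_\tau|-\int_F\int_F\chi_{S_\tau}(x-y)\,dx\,dy\Big)\,d\tau.$$
Riesz's rearrangement inequality, applied for each $\tau$, gives $P(F)\ge g(m)$, as in [CN].

Suppose now that $K\notin L^1$ and $I\equiv g$. Then $|S_\tau|>0$ for every $\tau$, and $|S_\tau|\to0$ as $\tau\to\infty$. For each integer $m\ge1$, Theorem A provides a set $F_m$ of volume $m$ with $P(F_m)=g(m)<\infty$. It realizes equality in Riesz's inequality for a.e. $\tau$.

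We use Burchard's theorem [Bu, Theorem 1]: if three sets of finite positive measure realize equality in Riesz's inequality, and the radii of their symmetric rearrangements satisfy the strict triangle inequalities, then they are homothetic ellipsoids up to null sets.

It follows that $S_\tau$ is an ellipsoid homothetic to $F_m$ for a.e. $\tau$ with $|S_\tau|<2^Nm$. Since $m$ is arbitrary, almost all the $S_\tau$ are homothetic to one ellipsoid. They are centred at $0$ because $K$ is even. Hence $K=K^*\circ T$ a.e. for some $T\in SL_N(\mathbb R)$. The converse follows by a linear change of variables. ∎
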